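\documentclass[11pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm, bm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bP}{\bm{P}}
\newcommand{\one}{\mathbf{1}}

\title{Revenue Variance Minimization: \\ Short Proofs via Rebates and Water-Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bojko, McAfee, Paes Leme, Sivan and Vassilvitskii showed that $k\ge 2$ identical items can be sold efficiently to i.i.d.\ regular bidders with non-negative payments, interim individual rationality, and a revenue that does not depend on the bids. We give a one-page proof. Each winner is charged the same price, and the lowest winner receives a rebate financed by the other winners. The rebate equals the price times $\beta/(\alpha+\beta)$, where $\alpha$ and $\beta$ are two integrals that are non-negative for the same elementary reason. The proof needs no smoothness of the density and extends to quasi-regular distributions. We also give a short proof of the same authors' characterization of risk-minimizing payments for asymmetric bidders, in which a least-squares problem replaces their fixed-point argument.
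\end{abstract}

\section{Introduction}

\subsection{Motivation}

Once a seller has decided who should win an auction, revenue equivalence determines what each type of each bidder pays on average. The seller can still choose the bid profiles at which this money is collected, and that choice determines how risky the revenue is. If one item is sold and losers never pay, the first-price auction carries the least risk \citep{WHR}. If the seller may pay the bidders, the risk can be removed entirely \citep{EF}.

\citet{BMPSV}, henceforth BMPSV, study the case in between, where payments are non-negative and individual rationality (IR) is required only at the interim stage. They prove that with two or more items and i.i.d.\ regular values, the seller can again collect a constant revenue (their Theorem~4.2). They also describe the least risky payments for asymmetric bidders (their Theorems~3.5 and~3.6). Both answers are easy to state, but their proofs take considerable analysis. This paper shows that little of it is needed.

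\subsection{Our Contribution}

\paragraph{Constant Revenue.} Our main result is a short proof of the constant-revenue theorem (Theorem~\ref{thm:main}). BMPSV obtain the payment $\psi$ of the lowest winner from a differential equation and must then show that $0\le\psi\le\bar R$, where $\bar R$ is the revenue. Most of their work goes into the upper bound. They compute limits at both endpoints, prove an auxiliary revenue inequality, and study the critical points of $\psi$ in three ranges, using the derivative of the virtual value.

We keep their mechanism and prove the stronger bound $\psi\le \bar R/k$, which turns out to be much easier. After a common denominator is cleared, $\psi$ and $\bar R/k-\psi$ become integrals $\alpha$ and $\beta$ that vanish at both ends of the type space. Each integrand changes sign once, from positive to negative, so both integrals are non-negative. For $\alpha$ this is essentially the lower-bound argument of BMPSV. The new ingredient is $\beta$, whose sign follows from the fact that higher quantiles have higher values. It replaces the whole critical-point analysis.

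\paragraph{Asymmetric Bidders.} BMPSV show that risk is minimized by any incentive compatible rule in which bidders receive scores and only a top scorer pays, her payment being her score. To find the scores, they apply Schauder's theorem to an operator on probability measures. We instead take a variance-minimizing rule and read the scores off it (Theorem~\ref{thm:existence}). This removes their assumption that interim payments are continuous and strictly increasing. It also deals with tied scores, which cannot always be avoided (Section~\ref{sec:ties}).

\subsection{Related Work}

The closest work is BMPSV, and we know of no other proof of either result. The two mechanisms are theirs, as is the optimality condition of Lemma~\ref{lem:opt}, whose short proof we include. None of their results is used as a black box.

Dividing non-negative payments by their constant sum gives a single-item allocation rule. Constant revenue can therefore be viewed as a feasibility question for reduced forms, in the sense of \citet{Border}. That route requires both Border's theorem and a verification of its inequalities, and it does not by itself keep losers from paying. We do not use it. The weakening of regularity under which our proof works was introduced by \citet{HR}, and was named quasi-regularity and studied systematically by \citet{FJ}.

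Minimizing a sum of squares subject to fixed marginals is a device of \citet{GKRS}, which \citet{GGKMS} brought to mechanism design. Our use of it is a continuous version of the load balancing of \citet{Hajek}, where an assignment that no single consumer can improve minimizes all convex costs at once. \citet{AKS} study score rules as allocation rules and show that those without ties induce exactly the extremal reduced forms.

\section{Model and Preliminary Results}

\subsection{Setup}

A seller has $k$ identical items and faces $n>k$ risk-neutral bidders, each of whom wants one item. The values $v_i\in[0,\overline v_i]$ are private and independent, and $v_i$ has distribution $F_i$ with density $f_i>0$. We omit the index when the values are i.i.d.

A direct mechanism consists of an allocation rule and a payment rule $\bP=(P_1,\dots,P_n)$, both of which may be randomized. Throughout, \emph{payments are non-negative}. The revenue is $R=\sum_i P_i$. The \emph{efficient} allocation serves the $k$ highest bidders, with ties in value ordered by index.

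\subsection{Revenue Equivalence}

Let $x_i(v_i)$ be the probability that bidder $i$ wins when her value is $v_i$. We use the following standard result of \citet{Myerson}. An allocation rule is implementable if and only if each $x_i$ is non-decreasing. In that case a non-negative payment rule is Bayesian incentive compatible and interim IR if and only if
\begin{equation}\label{eq:ret}\tag{RET}
\E[P_i\mid v_i]=z_i(v_i):=v_ix_i(v_i)-\int_0^{v_i}x_i(t)\,dt\qquad\text{for all $i$ and $v_i$.}
\end{equation}
We then say that $\bP$ \emph{implements} the allocation. Note that $0\le z_i\le\overline v_i$.

\subsection{Regular Distributions}

A distribution is \emph{regular} if $\phi(v)=v-(1-F(v))/f(v)$ is increasing. It is \emph{quasi-regular} if $v(1-F(v))/F(v)$ is non-increasing for $v>0$. Regularity implies quasi-regularity: the derivative of $v(1-F(v))$ is $-\phi(v)f(v)$, so
\[
\frac{v(1-F(v))}{F(v)}=-\E[\phi(v_i)\mid v_i\le v].
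\]

\section{Multi-Item Auctions}

\subsection{Example for the Uniform Distribution}\label{sec:example}

Take two items and three bidders with values uniform on $[0,1]$, so that $z(v)=v^2-\frac23v^3$. Let $q$ be the second-highest value. BMPSV charge the highest bidder $(2-q)/4$ and the second-highest bidder $q/4$. We read these payments as
\[
p+\delta(q)\quad\text{and}\quad p-\delta(q),\qquad\text{where } p=\tfrac14 \text{ and } \delta(q)=\tfrac{1-q}{4}.
\]
Both winners pay the price $p$, and the higher one then refunds $\delta(q)$ to the lower one. The revenue is $2p$ whatever the rebate is. The rebate only has to restore incentives while staying between $0$ and $p$, and we now show that this can be done in general.

\subsection{Constant Revenue for Regular Distributions}

\begin{theorem}\label{thm:main}
Let $2\le k<n$, and let the values be i.i.d.\ from a regular, or more generally quasi-regular, distribution. The efficient allocation is implemented by a non-negative, interim IR payment rule under which losers pay nothing and the revenue is the same at every profile.
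\end{theorem}

\begin{proof}
We describe a bidder by her quantile $q=F(v)$, which is uniform on $[0,1]$, and write $V=F^{-1}$. A bidder with quantile $q$ is the lowest winner with probability
\[
w(q)=\binom{n-1}{k-1}q^{n-k}(1-q)^{k-1}.
\]
Among the quantiles of her $n-1$ rivals, the $j$-th highest has density $(n-1)\binom{n-2}{j-1}u^{n-1-j}(1-u)^{j-1}$. For $j=k$ and $j=k-1$ this equals, respectively,
\begin{equation}\label{eq:densities}
\rho(u):=(n-k)\,\frac{w(u)}{u}\qquad\text{and}\qquad (k-1)\,\frac{w(u)}{1-u}.
\end{equation}
She wins when she beats the $k$-th highest rival. So \eqref{eq:ret} asks that her expected payment be $\int_0^qV(u)\rho(u)\,du$, as in the $(k+1)$-st price auction.

\medskip
\noindent\emph{Step 1 (The payment rule).} Define
\[
\alpha(q)=\int_0^q\Big[(n-k)\frac{V(u)(1-u)}{u}-kp\Big]w(u)\,du,\qquad
\beta(q)=\int_0^q\big[p-V(u)\big](1-u)\rho(u)\,du,
\]
where $p>0$ is the constant for which $\beta(1)=0$. When we add the two integrands, the terms in $V$ cancel. What remains is $p\,[(1-u)\rho(u)-kw(u)]$, the derivative of $p(1-u)w(u)$. Hence
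\begin{equation}\label{eq:sum}
\alpha(q)+\beta(q)=p\,(1-q)\,w(q),
\end{equation}
and in particular $\alpha(1)=0$. Define the rebate by $\delta(0)=\delta(1)=0$ and
\[
\delta(q)=\frac{\beta(q)}{(1-q)w(q)}=p\cdot\frac{\beta(q)}{\alpha(q)+\beta(q)}\qquad\text{for }0<q<1.
\]
When the lowest winner has quantile $q$, she pays $p-\delta(q)$, each of the other $k-1$ winners pays $p+\delta(q)/(k-1)$, and the losers pay nothing. The revenue is always $kp$.

\medskip
\noindent\emph{Step 2 (Non-negativity).} The bracket in $\alpha$ is non-increasing by quasi-regularity, and the bracket in $\beta$ is non-increasing because $V$ is increasing. So each integrand is first non-negative and then non-positive. Thus $\alpha$ and $\beta$ first rise and then fall. Since they vanish at $0$ and at $1$, they are non-negative. Therefore $0\le\delta\le p$, and no payment is negative.

\medskip
\noindent\emph{Step 3 (Incentives).} A bidder with quantile $q$ pays $p$ whenever she wins, and receives $\delta(q)$ with probability $w(q)$. She contributes $\delta(u)/(k-1)$ exactly when her $(k-1)$-st highest rival has quantile $u<q$. By \eqref{eq:densities}, her expected payment is
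\[
m(q)=p\int_0^q\rho(u)\,du-\delta(q)w(q)+\int_0^q\frac{\delta(u)w(u)}{1-u}\,du.
\]
For $q<1$, substitute $\delta(u)w(u)=\beta(u)/(1-u)$ and integrate by parts. The last two terms become
\[
-\frac{\beta(q)}{1-q}+\int_0^q\frac{\beta(u)}{(1-u)^2}\,du=-\int_0^q\frac{\beta'(u)}{1-u}\,du=\int_0^q\big[V(u)-p\big]\rho(u)\,du.
\]
Hence $m(q)=\int_0^qV(u)\rho(u)\,du$. This extends to $q=1$ by continuity, since $\delta$ is bounded and $w(1)=0$. So \eqref{eq:ret} holds for every type.
\end{proof}

In the example of Section~\ref{sec:example}, $\alpha(q)=\frac12q^2(1-q)^2$ and $\beta(q)=\frac12q(1-q)^3$, which gives $\delta(q)=(1-q)/4$. In general, revenue equivalence identifies $p$ as the expected $(k+1)$-st highest value. In the notation of BMPSV, $\bar R=kp$ and $\psi=p-\delta$, and $\alpha$ is the numerator $N$ of their formula for $\psi$.

\section{Asymmetric Settings}

We now allow the distributions to differ and fix any implementable allocation rule. The number of items plays no role in this section, so the single-item setting of BMPSV is included.

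\subsection{Risk-Minimizing Mechanism}

A \emph{top-score rule} is given by Borel functions $\pi_i:[0,\overline v_i]\to[0,\infty)$ and a way of breaking ties, which may be random and may depend on the reports. One bidder with the largest score $\pi_i(v_i)$ is selected and pays her score, and nobody else pays. We write $M_i=\max_{j\ne i}\pi_j(v_j)$.

\begin{lemma}[Optimality Condition; BMPSV]\label{lem:opt}
If a top-score rule $\bP^*$ with revenue $R^*$ satisfies \eqref{eq:ret}, then $\E[g(R^*)]\le\E[g(R)]$ for every convex $g:\R\to\R$ and every payment rule $\bP$ that implements the allocation.
\end{lemma}

\begin{proof}
The scores are bounded. Indeed, choose $t$ with $\P[M_i<t]\ge\frac12$. Whenever $\pi_i(v_i)\ge t$, we have $\pi_i(v_i)\le 2z_i(v_i)\le2\overline v_i$. Now let $g'$ be the right derivative of $g$. Since $R^*\ge\pi_i(v_i)$, with equality when $P_i^*>0$, and since $P_i\geq 0$,
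\[
g(R)-g(R^*)\ge\sum_i g'(R^*)(P_i-P_i^*)\ge\sum_i g'(\pi_i(v_i))(P_i-P_i^*).
\]
By \eqref{eq:ret}, each term on the right has conditional mean zero given $v_i$.
\end{proof}

\begin{theorem}[Existence]\label{thm:existence}
For every implementable allocation rule, some top-score rule satisfies \eqref{eq:ret}. It therefore minimizes every convex risk measure $\E[g(R)]$.
\end{theorem}

\begin{proof}
\emph{Step 1 (Least squares).} Let $K$ be the set of deterministic payment rules in $(L^2)^n$ that satisfy \eqref{eq:ret} almost everywhere. It is closed and convex, and it contains the all-pay rule $P_i=z_i(v_i)$. Since $0\le P_i\le R$, a minimizing sequence for $\E[R^2]$ on $K$ is bounded. It thus has a weak limit point $\bP\in K$, which is a minimizer because the norm is weakly lower semicontinuous. Fix a finite, non-negative Borel version of $\bP$.

\medskip
\noindent\emph{Step 2 (Water-filling).} Fix $i$ and let $S=R-P_i$. For each $v_i$, the function $t\mapsto\E[(t-S)^+\mid v_i]$ is continuous and non-decreasing on $[0,\infty)$, starts at $0$, and is unbounded. Let $\pi_i(v_i)$ be the first point at which it equals $z_i(v_i)$. Then $\pi_i$ is Borel, and it lies in $L^2$ because $\pi_i(v_i)\le z_i(v_i)+\E[S\mid v_i]$.

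Replacing $P_i$ by $\tilde P_i=(\pi_i(v_i)-S)^+$ gives another rule in $K$, with revenue $\tilde R=\max\{S,\pi_i(v_i)\}$. Since $\tilde R\geq\pi_i(v_i)$, with equality when $\tilde P_i>0$,
\[
R^2-\tilde R^2=(P_i-\tilde P_i)^2+2\tilde R\,(P_i-\tilde P_i)\ge(P_i-\tilde P_i)^2+2\pi_i(v_i)(P_i-\tilde P_i).
\]
The last term has mean zero, so minimality forces $P_i=\tilde P_i$ almost surely. Hence, at almost every profile and for all $i$,
\begin{equation}\label{eq:slack}
R\ge\pi_i(v_i),\quad\text{with equality whenever }P_i>0.
\end{equation}
At a profile where \eqref{eq:slack} holds and $R>0$, select bidder $i$ with probability $P_i/R$. The selected bidder has the top score, which equals $R$, so bidder $i$ pays $P_i$ in expectation. If \eqref{eq:slack} holds and $R=0$, all scores are zero and nobody pays. At the remaining profiles, break ties by index. This top-score rule satisfies \eqref{eq:ret} for almost every type.

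\medskip
\noindent\emph{Step 3 (Exceptional types).} We repair the remaining types one bidder at a time. If \eqref{eq:ret} fails at $v_i$, reset its score to the least $s\ge0$ with $s\,\P[M_i\le s]\ge z_i(v_i)$. Then $s\,\P[M_i<s]\le z_i(v_i)$, so
\[
z_i(v_i)=s\,\big(\P[M_i<s]+\theta\,\P[M_i=s]\big)\qquad\text{for some }\theta\in[0,1].
\]
Select this type with probability $\theta$ when it ties for the top score, and break ties among the others by index. Only a null set of values of $v_i$ is affected, so no interim payment of another bidder changes.
\end{proof}

\subsection{The Role of Ties}\label{sec:ties}

The tie-breaking rule has to be chosen together with the scores, even under the hypotheses of BMPSV. Take three uniform bidders and one item, given at random to one of the two highest bidders. Then $z(v)=v^2/2-v^3/3$ is continuous and strictly increasing, and halving the payments of Section~\ref{sec:example} implements this allocation with constant revenue $\frac14$.

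By Lemma~\ref{lem:opt}, every top-score rule satisfying \eqref{eq:ret} then has $\max_i\pi_i(v_i)=\frac14$ almost surely. By independence, some bidder's score is almost surely $\frac14$. Her expected payment is strictly increasing, so her chance of being selected in a tie must depend on her value.

The fixed-point proof of BMPSV seeks a solution of the equations $z_i(v_i)=\pi_i(v_i)\,\P[M_i\le\pi_i(v_i)]$, where the probability is over the rivals' values. In this example there is none. A solution would make every $\pi_i$ injective, so ties would have probability zero and the top-score rule would satisfy \eqref{eq:ret} without any constant score. Their existence statement holds once ties may be broken as in Theorem~\ref{thm:existence}.

\section{Conclusion}

The constant-revenue theorem rests on the identity \eqref{eq:sum} and on two monotonicity facts. Values increase with quantiles, so the rebate is non-negative. The distribution is quasi-regular, so the rebate does not exceed the price. For asymmetric bidders, the scores are the levels to which each type tops up the revenue collected from the others.

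Both mechanisms can charge a bidder more than her value. BMPSV leave open an analytic description of the optimal multi-item rule under ex-post IR, and it would be interesting to see whether water-filling with capped payments provides one.

\end{document}
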